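# Sharp interface limit for epitaxial crystal growth with adatoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gradient flow of the Rätz–Voigt phase-field energy for crystal surfaces with adatoms is studied. It couples a degenerate diffusion equation with an Allen–Cahn equation whose diffusion coefficient can change sign. In every dimension, and for well prepared data, the flow is shown to have a unique smooth solution which converges to the solution of the Fried–Gurtin system, as long as the latter is smooth and parabolic. The errors in the interface, in the adatom density and in the energy are of second order in the interface width. The energy is not truncated and the mobility is not regularized.

## 1. Introduction

The subject of this paper is the motion of a crystal $E$ whose surface carries a density $u$ of diffusing atoms, the *adatoms*. We work in a flat torus $\Omega$ of dimension $n\ge2$. The energy and the total mass are
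$$\mathcal F(E,u):=\int_{\partial E}\psi(u)\,d\mathcal H^{n-1},\qquad \mathcal J(E,u):=\rho|E|+\int_{\partial E}u\,d\mathcal H^{n-1}.$$
The evolution, derived by Fried and Gurtin [14] and studied by Burger [6], is
$$\begin{cases}\partial_tu+(\rho+uH)V=D\Delta_\Gamma\psi'(u),\\ bV+\sigma(u)H=\rho\psi'(u),\end{cases}\qquad\text{on }\Gamma_t:=\partial E_t.\tag{1.1}$$
Here $\sigma(u):=\psi(u)-u\psi'(u)$, $V$ is the outer normal velocity, $H$ is the mean curvature (positive for balls), $\partial_t$ is the normal time derivative, and $b,D>0$, $\rho\ge0$ are constants. We fix an open interval $I$ on which $\psi$ is smooth and the *parabolicity conditions*
$$\psi''>0,\qquad\sigma>0\tag{1.2}$$
hold. For the usual choice $\psi(u)=1+u^2/2$ one can take $I=(-\sqrt2,\sqrt2)$.

To simulate (1.1), Rätz and Voigt [20] replaced $\mathcal F$ by
$$\mathcal F_\varepsilon(\phi,u):=\int_\Omega\psi(u)\,e_\varepsilon(\phi)\,dx,\qquad e_\varepsilon(\phi):=\frac\varepsilon2|\nabla\phi|^2+\frac1\varepsilon G(\phi).$$
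We write the double well potential as $G=\frac12(h')^2$, where $h\in C^\infty([0,1])$ satisfies
$$h(0)=0,\quad h(1)=1,\quad h'>0\text{ in }(0,1),\quad h'(0)=h'(1)=0,\quad h''(0)>0>h''(1).$$
The standard example is $h=\phi^2(3-2\phi)$, $G=18\phi^2(1-\phi)^2$. With the mass $\mathcal J_\varepsilon:=\int_\Omega(\rho h(\phi)+ue_\varepsilon(\phi))\,dx$ and the mobility $2DG(\phi)/\varepsilon$, the gradient flow of $\mathcal F_\varepsilon$ is
$$\begin{cases}e_\varepsilon(\phi)\,\partial_tu+\big(\rho h'(\phi)-\varepsilon\operatorname{div}(u\nabla\phi)+\frac1\varepsilon uG'(\phi)\big)\partial_t\phi=\frac{2D}\varepsilon\operatorname{div}\big(G(\phi)\nabla\psi'(u)\big),\\[2pt] b\varepsilon\,\partial_t\phi+\sigma(u)\big(-\varepsilon\Delta\phi+\frac1\varepsilon G'(\phi)\big)=\rho h'(\phi)\psi'(u).\end{cases}\tag{1.3}$$
As in (1.1), the coefficients of the velocities in the first equation are the first variations of the mass. The second equation reads $b\varepsilon\partial_t\phi+\delta_\phi\mathcal F_\varepsilon=\psi'(u)\,\delta_\phi\mathcal J_\varepsilon$. Thus $\mathcal J_\varepsilon$ is conserved and $\mathcal F_\varepsilon$ decreases.

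In [20] the diffuse interface approximation is justified by formal asymptotics. Caroccia, Cristoferi and Dietrich [8] posed the problem of a rigorous passage to the limit in the gradient flow of $\mathcal F_\varepsilon$, and computed the relaxation of $\mathcal F$ as a first step. The $\Gamma$-limit of $\mathcal F_\varepsilon$ was then found in [7]; see also [13]. These results are static. Here we prove the convergence of the dynamics.

Let $q:\mathbb R\to(0,1)$ be the solution of $q'=h'(q)$ with $\int zq'(z)^2dz=0$. Let $d(\cdot,t)$ be the signed distance from $\Gamma_t$, positive in $E_t$, and let $\pi(\cdot,t)$ be the projection onto $\Gamma_t$.

**Definition 1.1.** A family of smooth maps $(\phi^0_\varepsilon,u^0_\varepsilon):\Omega\to(0,1)\times I$ is *well prepared* for a smooth couple $(E_0,u_0)$ if the following hold.

- **(P1)** In a fixed neighborhood of $\Gamma_0$ we have $\phi^0_\varepsilon=q(d/\varepsilon)$ and $u^0_\varepsilon=u_0\circ\pi$. Outside it, $\phi^0_\varepsilon\to\mathbb 1_{E_0}$ uniformly.
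- **(P2)** The diffuse counterparts of $H$ and $\Delta_\Gamma\psi'(u)$, namely
$$\frac{-\varepsilon\Delta\phi^0_\varepsilon+\varepsilon^{-1}G'(\phi^0_\varepsilon)}{h'(\phi^0_\varepsilon)}\qquad\text{and}\qquad\frac{\operatorname{div}(G(\phi^0_\varepsilon)\nabla\psi'(u^0_\varepsilon))}{G(\phi^0_\varepsilon)},$$
are bounded in each $C^k(\Omega)$, uniformly in $\varepsilon$.

Every smooth couple with $u_0\in I$ admits such a family (Proposition A.1).

**Theorem 1.2.** *Let $(E_t,u)$, $0\le t\le T$, be a smooth embedded solution of (1.1) with $u\in I$, and let $(\phi^0_\varepsilon,u^0_\varepsilon)$ be well prepared for its initial datum. There are $\varepsilon_0,C>0$ such that the following hold for $\varepsilon\le\varepsilon_0$ and $t\in[0,T]$.*

*(i) System (1.3) has a unique smooth solution $(\phi_\varepsilon,u_\varepsilon):\Omega\times[0,T]\to(0,1)\times I$ with these data, and $\min u-C\varepsilon\le u_\varepsilon\le\max u+C\varepsilon$, the extrema being taken over space and time.*

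*(ii) $|\phi_\varepsilon-q(d/\varepsilon)|\le C\varepsilon$ in $\Omega$.*

*(iii) The set $\{\phi_\varepsilon(\cdot,t)=q(0)\}$ is a normal graph over $\Gamma_t$ with $C^1$ norm at most $C\varepsilon^2$. On this set $|u_\varepsilon-u\circ\pi|\le C\varepsilon^2$.*

*(iv) For every smooth $\varphi:\Omega\times I\to\mathbb R$,*
$$\Big|\int_\Omega\varphi(x,u_\varepsilon)\,e_\varepsilon(\phi_\varepsilon)\,dx-\int_{\Gamma_t}\varphi(x,u)\,d\mathcal H^{n-1}\Big|\le C_\varphi\,\varepsilon^2.$$

In particular, at each time the adatom measures converge weakly\*, and $\mathcal F_\varepsilon(\phi_\varepsilon,u_\varepsilon)=\mathcal F(E_t,u)+O(\varepsilon^2)$. No smallness of $T$ or of the data is required. Deposition and desorption can be added (Remark 2.1). Measuring the volume by $h(\phi)$, and the choice of the mobility, are part of our hypotheses: we do not treat variants in which the volume is measured by $\phi$ itself. We also make no claim beyond the first time at which (1.1) becomes singular or loses parabolicity (see Appendix B).

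Sharp interface limits with rates are usually obtained from expansions and spectral estimates [4, 10], or from relative entropies [12]. Diffuse approximations of a diffusion equation on a surface have been justified when the motion is prescribed [9, 11]. For related coupled models with surfactants, there are formal limits [15] and existence results at fixed $\varepsilon$ [2, 3]. We know of no earlier convergence proof in which a density diffusing on the interface determines the surface tension.

Existence is a substantial part of Theorem 1.2. The second equation of (1.3) is backward parabolic wherever $\sigma(u)<0$, so $u_\varepsilon$ must be controlled at every point of $\Omega$, even where $e_\varepsilon$ is exponentially small. The energy cannot give this control, since parabolicity can be lost in a time $O(\varepsilon)$ from data of arbitrarily small energy (Example B.2). This is also why (P2) is imposed in all of $\Omega$.

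Away from $\Gamma_t$ the solution is transported along the normal rays with speed of order $1/\varepsilon$. The rays collide on the cut locus of $\Gamma_t$, where expansions in normal coordinates break down. The main new ingredient is a comparison with functions which are essentially constant along the rays issuing from a given point. It bounds the parabolic potential of $|\nabla u_\varepsilon|$ with only a logarithmic loss (Lemma 3.5), with no assumption on the cut locus. This suffices to control a Riccati-type system for the time derivatives.

Some of the other tools are borrowed. The substitution $\phi=q(S/\varepsilon)$ is classical, see [5]. The splitting in Section 4 is a Lyapunov–Schmidt reduction in the spirit of [19], and Lemma 4.2 doubles a variable as in [16].

Section 2 fixes the notation and rewrites the system. Sections 3 and 4 contain the estimates away from and near the interface, and Section 5 concludes the proof. In the appendices we construct well prepared data and give two examples.

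## 2. Preliminaries

### 2.1. Setting

Set $w:=(q')^2$ and $a:=q''/q'=h''(q)$. Then
$$w'=2aw,\qquad\int w\,dz=1,\qquad\int zw\,dz=\int aw\,dz=0.\tag{2.1}$$
There are $c_0,z_0>0$ such that $a(z)\operatorname{sgn}z\le-c_0$ for $|z|\ge z_0$, and such that $q'$, $a-a(\pm\infty)$ and all derivatives of $a$ are $O(e^{-c_0|z|})$ as $z\to\pm\infty$. We put
$$\Lambda:=\log\frac1\varepsilon,\qquad\ell:=\frac{3\varepsilon\Lambda}{c_0},\qquad\theta:=\frac{c_0}{30},\qquad\gamma:=\frac1{10}.$$

Fix $\delta\in(0,1)$ such that $\{|d|<5\delta\}$ is a tubular neighborhood of $\Gamma_t$ for all $t\le T$. There we write $V:=d_t$. Let $\hat d$ be a smooth truncation of $d$, with $|\nabla\hat d|\le1$ and $\hat d=d$ for $|d|\le3\delta$. Let $J_0:=\psi'([\min u,\max u])$, and let $\bar\mu:\Omega\times[0,T]\to J_0$ be smooth and equal to $\psi'(u\circ\pi)$ for $|d|\le3\delta$.

Positive constants $C,c$ depend only on the coefficients, on the solution of (1.1) and on the data through (P1)–(P2). We always take $\varepsilon$ small in terms of these.

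### 2.2. A change of unknown

Write $\phi_\varepsilon=q(S/\varepsilon)$, $\mu:=\psi'(u_\varepsilon)$ and $v:=S_t$. From now on $a$ and $a'$ are evaluated at $S/\varepsilon$. Define
$$g:=\frac{1+|\nabla S|^2}2,\qquad K:=-\Delta S-\frac a\varepsilon(|\nabla S|^2-1),\qquad L:=\Delta+\frac{2a}\varepsilon\nabla S\cdot\nabla.$$
The two functions in (P2) are $K$ and $L\mu$ at $t=0$. Dividing the equations (1.3) by $w/\varepsilon$ and $q'$ respectively, we find
$$g\,\partial_tu_\varepsilon-v\nabla S\cdot\nabla u_\varepsilon+(\rho+u_\varepsilon K)v=DL\mu,\qquad bv+\sigma K=\rho\mu.$$
Regard $\alpha:=b/\sigma$, $f:=\rho\mu/\sigma$ and $\beta:=1/(D\psi'')$ as functions of $\mu\in\psi'(I)$. The system becomes
$$\alpha(\mu)v=-K+f(\mu),\qquad\beta(\mu)(g\mu_t-v\nabla S\cdot\nabla\mu)=L\mu+Q(\mu,v,\nabla S),\tag{2.2}$$
with $Q:=-D^{-1}[\rho+(\psi')^{-1}(\mu)(f-\alpha v)]v$. Likewise, (1.1) says that
$$\alpha(\bar\mu)V=\Delta d+f(\bar\mu),\qquad\beta(\bar\mu)\bar\mu_t=\Delta\bar\mu+Q(\bar\mu,V,\nabla d)\qquad\text{on }\{d=0\}.\tag{2.3}$$

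**Remark 2.1.** We only use that $\alpha,\beta,f,Q$ are smooth, that $\alpha,\beta>0$, and that $Q$ is a polynomial of degree at most two in $v$. So Theorem 1.2 remains true if we add $\mathbf F\cdot\nu-k\psi'(u)$ and $-\mathbf F\cdot\nabla h(\phi)-\frac{2k}\varepsilon G(\phi)\psi'(u)$ to the first right-hand sides of (1.1) and (1.3). Here $\nu$ is the outer normal, $\mathbf F\in\mathbb R^n$ is a deposition flux and $k$ is a desorption rate.

The symbol $\mathcal P$ will denote any of the operators
$$\mathcal P_0:=-L,\qquad\mathcal P_\alpha:=\alpha(\mu)\partial_t-L,\qquad\mathcal P_\beta:=\beta(\mu)(g\partial_t-v\nabla S\cdot\nabla)-L.$$
Each obeys the maximum principle ($\mathcal P_0$ at fixed time), as well as the rules
$$\mathcal P(F_1F_2)=F_1\mathcal PF_2+F_2\mathcal PF_1-2\nabla F_1\cdot\nabla F_2,\qquad\mathcal P\varphi(F)=\varphi'(F)\mathcal PF-\varphi''(F)|\nabla F|^2.$$
We have $\mathcal P_\beta\mu=Q$ and
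$$LS=-K+\frac a\varepsilon(1+|\nabla S|^2).\tag{2.4}$$
For $\partial\in\{\partial_t,\partial_{x_1},\dots,\partial_{x_n}\}$, the first equation of (2.2) gives
$$\mathcal P_\alpha(\partial S)=\frac{a'}{\varepsilon^2}(|\nabla S|^2-1)\,\partial S+(f'-\alpha'v)\,\partial\mu.\tag{2.5}$$

### 2.3. Linear estimates and local existence

Hölder spaces are parabolic. We use the Krylov–Safonov, $L^p$ and Schauder estimates for scalar equations, in the interior and up to the initial time; see [17, 18]. We single out the following case. Let $\Sigma$ be a closed manifold with a smooth time-dependent metric, let $\kappa>0$ be smooth, and suppose that
$$\kappa F_t-\Delta F=\mathsf G+\operatorname{div}\mathbf G\quad\text{on }\Sigma\times[0,t],\qquad F(\cdot,0)=0.$$
For a large fixed $p$, with constants independent of $t\le T$,
$$\|F\|_{C^\gamma}\le C(\|\mathsf G\|_{L^p}+\|\mathbf G\|_{L^\infty}).\tag{2.6}$$
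If $\mathbf G=0$, then also
$$\|F_t\|_{L^p}+\|\nabla F\|_{C^\gamma}\le C\|\mathsf G\|_{L^p},\qquad\|F\|_{C^{2+\gamma}}\le C\|\mathsf G\|_{C^\gamma}.\tag{2.7}$$

**Lemma 2.2.** *For fixed $\varepsilon$ and smooth data with $\mu\in\psi'(I)$, system (2.2) has a unique smooth solution for a short time.*

*Proof.* The first equation is parabolic in $S$ and contains no derivative of $\mu$. The second is parabolic in $\mu$ once $S$ is given. The linearization at the initial datum is therefore triangular, up to lower order terms. By the scalar Schauder theory it is invertible from $C^{2+\gamma}$, with zero initial values, to $C^\gamma$, uniformly for short times. The contraction principle gives existence and uniqueness. Smoothness follows by applying Schauder estimates to the two equations in turn. ∎

The same argument gives short time solutions of (1.1), written for a normal graph; compare [1].

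## 3. Estimates away from the interface

### 3.1. The continuation hypotheses

Set
$$s:=S-d,\qquad m:=\mu-\bar\mu,\qquad M:=\varepsilon\mu_t.$$
Fix a compact interval $J\subset\psi'(I)$ containing $J_0$ in its interior. Let $K_0$ bound $|K(\cdot,0)|$, and put $A:=2+\max|V|+\max_J(|f|+K_0)/\alpha$.

In Sections 3 and 4 we consider a smooth solution on $[0,\tau]$, $0<\tau\le T$, with well prepared data, such that
$$\mu\in J,\qquad|v|\le A,\qquad|M|\le\Lambda^2\qquad\text{in }\Omega\times[0,\tau],\tag{B1}$$
$$|F|+|\nabla F|\le\varepsilon^{5/4},\qquad|\nabla^2F|+|F_t|\le\varepsilon^{1/2}\qquad\text{in }\{|d|\le\ell\},\text{ for }F=s,m.\tag{B2}$$
No constant will depend on $\tau$. In this section we improve (B1).

**Proposition 3.1.** *In $\Omega\times[0,\tau]$ we have*
$$\operatorname{dist}(\mu,J_0)\le C\varepsilon,\qquad|v|\le A-\tfrac12,\qquad|M|\le C\Lambda,\qquad|s|\le C\ell.$$
*Moreover $|s|\le C\varepsilon^{5/4}$ and $|m|\le C\sqrt\varepsilon$ in $\{|d|\le4\sqrt\varepsilon\}$.*

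In $\{|d|\le\ell\}$ this follows from (B2). Replacing $S,d,a(z)$ by $-S,-d,-a(-z)$ preserves the form of (2.2). So it suffices to argue in
$$\mathcal O:=\{d\ge\ell,\ 0\le t\le\tau\}.$$
By (B1) and (2.2), $K$ and $Q$ are bounded. The words "at scale $\varepsilon$" refer to the variables $(x/\varepsilon,t/\varepsilon^2)$.

**Lemma 3.2.** *In $\Omega\times[0,\tau]$, the functions $\nabla S$, $\mu$, $v$ and each of their derivatives at scale $\varepsilon$ are bounded uniformly in $\varepsilon$.*

*Proof.* We have $-\varepsilon^2\Delta\phi_\varepsilon=h'(\phi_\varepsilon)(\varepsilon K-h''(\phi_\varepsilon))$, and $h'(\phi)$ is comparable to $\phi(1-\phi)$. So $\phi_\varepsilon$ and $1-\phi_\varepsilon$ are positive solutions of $\varepsilon^2|\Delta F|\le CF$. The elliptic Harnack inequality and gradient estimate give $\varepsilon|\nabla\phi_\varepsilon|\le Ch'(\phi_\varepsilon)$, that is, $|\nabla S|\le C$. At $t=0$, (P2) and elliptic regularity then bound all space derivatives at scale $\varepsilon$ of $\nabla S$, $\mu$ and $v=(f-K)/\alpha$.

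At scale $\varepsilon$, the function $Z:=S/\varepsilon$ satisfies $Z_t=\varepsilon v$ and
$$\alpha Z_t-\Delta Z=a(Z)(|\nabla Z|^2-1)+\varepsilon f,\qquad\beta g\mu_t-\Delta\mu=(2a(Z)+\beta Z_t)\nabla Z\cdot\nabla\mu+\varepsilon^2Q.$$
Here $\varepsilon^2Q$ is a smooth function of $(\mu,Z_t,\nabla Z,\varepsilon)$. The Krylov–Safonov estimate gives a local Hölder bound for $\mu$. Since $Z_t-\Delta Z$ is bounded, we have one for $\nabla Z$ too. Schauder estimates, applied to the two equations in turn, bound all derivatives of $Z$ and $\mu$.

Finally, at scale $\varepsilon$, equation (2.5) for $v$ is linear with uniformly smooth coefficients and data. Since $|v|\le A$, all derivatives of $v$ are bounded. ∎

**Lemma 3.3.** *In $\mathcal O$ we have $a\le-c_0$, $|a'|\le C\varepsilon^3$, $\operatorname{dist}(\mu,J_0)\le C\varepsilon$, and*
$$\mathcal PS\ge\frac c\varepsilon,\qquad(1-C\varepsilon)\hat d-\varepsilon^{5/4}\le S\le(1+C\varepsilon)d+\varepsilon^{5/4}.\tag{3.1}$$

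*Proof.* At a local minimum of $S(\cdot,t)$ with $S\ge z_0\varepsilon$ we would have $K\le-c_0/\varepsilon$, which is impossible. By (B2), the minimum of $S(\cdot,t)$ over $\{d\ge\ell\}$ therefore never lies in $[z_0\varepsilon,\ell-\varepsilon)$. This minimum is continuous in $t$, and it is at least $z_0\varepsilon$ at $t=0$ by (P1). Hence $S\ge\ell-\varepsilon$ in $\mathcal O$. The bounds on $a$ and $a'$ follow, and (2.4) gives $\mathcal PS\ge c/\varepsilon$.

Now compare $\mu$ with $\max J_0+\varepsilon+C\varepsilon S$ and $\min J_0-\varepsilon-C\varepsilon S$. We use first $\mathcal P_0$ at $t=0$, where $|L\mu|\le C$, and then $\mathcal P_\beta$. This bounds $\operatorname{dist}(\mu,J_0)$.

At an interior spatial minimum of $S-(1-\lambda\varepsilon)\hat d$ we would have $K\le C-c_0\lambda$. For a large fixed $\lambda$ this is impossible, and (B2) gives the lower bound on $S$.

For the upper bound, lift all functions periodically to $\mathbb R^n$. Given $(x_1,t)\in\mathcal O$, prolong a shortest segment from $x_1$ to $\Gamma_t$ by the length $\delta$, and call its endpoint $x_2$. Then $d\le|x-x_2|-\delta$, with equality at $x_1$. The function $S-(1+\lambda\varepsilon)(|x-x_2|-\delta)$ attains its maximum over $\{d(\cdot,t)\ge\ell\}$. At an interior maximum we would have $K\ge c_0\lambda-C$. So the maximum lies on $\{d=\ell\}$ and is at most $\varepsilon^{5/4}$. ∎

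### 3.2. Comparison with cones

Fix $X_0=(x_0,t_0)\in\mathcal O$ and set $d_*:=d(X_0)$. Lift to $\mathbb R^n$ and translate so that $x_0=0$. No constant will depend on $X_0$. With $R:=\operatorname{diam}\Omega+2$ and $V_*:=1+\max|V|$, define
$$r:=\sqrt{|x|^2+\ell^2},\qquad\Phi:=S+r-d_*+V_*(t_0-t),\qquad\mathcal D:=\mathcal O\cap\{r\le R,\ t\le t_0\}.$$
The function $\Phi$ is small along the shortest segments from $x_0$ to $\Gamma_{t_0}$. The *lateral boundary* of $\mathcal D$ is the part where $d=\ell$ or $r=R$. Put also
$$\eta:=|\nabla\Phi|^2+\frac{\ell^2}{r^2},\qquad\mathcal N:=\frac\eta{\varepsilon^2}+\frac1{\varepsilon r}.$$
We will often use that $\varepsilon/r\le\varepsilon/\ell\to0$.

**Lemma 3.4.** *For a suitable constant $\lambda$, the function $\Theta:=\Phi/\varepsilon+\lambda\log(R/r)+2$ satisfies*
$$\mathcal P\Theta\ge c\mathcal N,\qquad\varepsilon\Theta\ge\varepsilon+t_0-t,\qquad-C\ell\le\Phi\le\varepsilon\Theta\qquad\text{in }\mathcal D.$$
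*Moreover $\varepsilon\Theta\ge1$ on $\{r=R\}$, and $\Theta(X_0)\le C\Lambda$.*

*Proof.* By (2.4) and $|\nabla r|^2=1-\ell^2/r^2$,
$$-L\Phi=K-\Delta r+\frac{|a|}\varepsilon\big(1+|\nabla S|^2+2\nabla S\cdot\nabla r\big)=K-\Delta r+\frac{|a|}\varepsilon\eta.$$
Hence $\mathcal P\Phi\ge c_0\eta/\varepsilon-C/r$. Next, $\nabla S\cdot\nabla r=\nabla\Phi\cdot\nabla r-1+\ell^2/r^2\le\eta-\frac34$. Therefore
$$\mathcal Pr\le-\frac{c_0}\varepsilon+\frac{C\eta}\varepsilon,\qquad\mathcal P(-\log r)\ge\frac{c_0}{2\varepsilon r}-\frac{C\eta}{\varepsilon r}.\tag{3.2}$$
Choosing $\lambda$ large and then $\varepsilon$ small, we get $\mathcal P\Theta\ge c\mathcal N$.

The Lipschitz bounds for $d$ give $d+r-d_*+V_*(t_0-t)\ge t_0-t$. So $\Phi\ge t_0-t-\varepsilon$ on $\{d=\ell\}$, while $\Phi\ge2+t_0-t$ on $\{r=R\}$. The minimum principle for $\mathcal P_0$ yields $\varepsilon\Theta\ge\varepsilon+t_0-t$. The remaining claims follow from $0\le\log(R/r)\le C\Lambda$ and (3.1). ∎

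For $F=\mu$ let $\hat F:=\bar\mu$, and for $F=\partial_{x_i}S$ let $\hat F:=\partial_{x_i}\hat d$. We compare $F$ with the *cone function*
$$F^\circ(x):=\hat F(d_*x/r,\,t_0).$$

**Lemma 3.5.** *In $\mathcal D$ we have*
$$r|\mu-\mu^\circ|^2\le C\varepsilon\Theta,\qquad r|\nabla S-(\nabla S)^\circ|^2\le C\varepsilon\Lambda^2\Theta.\tag{3.3}$$
*Moreover, let $Y$ be the solution of the linear problem*
$$\mathcal P_\beta Y=\frac{1+|\nabla\mu|}\varepsilon\ \text{ in }\mathcal O,\qquad Y=0\ \text{ on }\{d=\ell\}\cup\{t=0\}.$$
*Then $0\le Y\le C\Lambda$ in $\mathcal O$.*

*Proof.* **Step one:** *a differential inequality.* Direct computation gives
$$|\nabla F^\circ|\le\frac Cr,\qquad|\nabla^2F^\circ|\le\frac C{r^2},\qquad|\nabla r\cdot\nabla F^\circ|\le\frac{C\ell^2}{r^3}.$$
Since $\nabla S=\nabla\Phi-\nabla r$, we get $|\nabla S\cdot\nabla F^\circ|\le C\sqrt\eta/r$, and so $|\mathcal PF^\circ|\le C\sqrt{\mathcal N}/r$. The function $U:=F-F^\circ$ is bounded. By (3.2) and Young's inequality,
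$$\begin{aligned}\mathcal P(rU^2)&=U^2\mathcal Pr+2rU\,\mathcal PU-2r|\nabla U|^2-4U\nabla r\cdot\nabla U\\&\le-\frac{c_0}\varepsilon U^2+C\varepsilon\mathcal N+C|U|\big(\sqrt{\mathcal N}+|\mathcal PF|\big)-r|\nabla U|^2+\frac{4U^2}r\\&\le-r|\nabla U|^2+C\varepsilon\big(\mathcal N+|\mathcal PF|^2\big).\end{aligned}\tag{3.4}$$

**Step two:** *$rU^2\le C\varepsilon\Theta$ on the lateral boundary and at $t=0$.* On $\{r=R\}$ this holds because $\varepsilon\Theta\ge1$. On $\{d=\ell\}$, Lemma 3.4 and the definition of $\Phi$ give
$$|x-d_*x/r|+|t-t_0|\le|r-d_*|+\varepsilon\Theta\le C(\varepsilon\Theta+\ell).$$
By (B2) it follows that $|U|\le C\min\{1,\varepsilon\Theta+\ell\}$. Since $\ell^2\le\varepsilon\le\varepsilon\Theta$, we get $U^2\le C\varepsilon\Theta$.

At $t=0$ we have $|LF|\le C$, by (P2) and the identity
$$L\partial_{x_i}S=-\partial_{x_i}K-\varepsilon^{-2}a'(|\nabla S|^2-1)\partial_{x_i}S.$$
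The claim at $t=0$ now follows from (3.4) and the maximum principle for $\mathcal P_0$.

**Step three:** *the case $F=\mu$.* Let $Y_0:=C_1\Theta-rU^2/\varepsilon$. Observe that $1+|\nabla\mu|\le r|\nabla U|^2+C/r$. Since $\mathcal P_\beta\mu$ is bounded, (3.4) gives $\mathcal P_\beta Y_0\ge\mathcal P_\beta Y$ if $C_1$ is large.

By Lemma 3.2, $\mathcal P_\beta Y\le C\varepsilon^{-2}$, so (3.1) gives the rough bound $0\le Y\le CS/\varepsilon$. Together with Step two, this shows that $Y\le Y_0$ on the lateral boundary and at $t=0$, after increasing $C_1$. Hence $0\le Y\le Y_0$ in $\mathcal D$. This proves the first estimate in (3.3) and gives $Y(X_0)\le C\Lambda$. The point $X_0$ is arbitrary and $Y$ does not depend on it, so $Y\le C\Lambda$ in $\mathcal O$.

**Step four:** *the case $F=\partial_{x_i}S$.* By (2.5), $|\mathcal P_\alpha F|\le C(1+|\nabla\mu|)$. By (B1) and Lemma 3.2, $|\mathcal P_\alpha\mu|\le C\Lambda^2/\varepsilon$, and so $\mathcal P_\alpha(\mu^2)\le C\Lambda^2\mathcal N-2|\nabla\mu|^2$. For a large $C_2$, (3.4) yields
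$$\mathcal P_\alpha(rU^2+C_2\varepsilon\mu^2)\le C\varepsilon\Lambda^2\mathcal N.$$
Comparison with $C\varepsilon\Lambda^2\Theta$ concludes the proof. ∎

### 3.3. The time derivatives

Let $\omega:=\varepsilon|\nabla v|+\varepsilon^2|v_t|$, which is bounded by Lemma 3.2. Write $\mathbf p:=\nabla S$ and differentiate $\mathcal P_\beta\mu=Q$ in time:
$$\begin{aligned}\mathcal P_\beta M={}&-\beta'M(g\mu_t-v\,\mathbf p\cdot\nabla\mu)-\beta M\,\mathbf p\cdot\nabla v+\varepsilon\beta(v_t\mathbf p+v\nabla v)\cdot\nabla\mu\\&+2\big(a\nabla v+\varepsilon^{-1}a'v\,\mathbf p\big)\cdot\nabla\mu+Q_\mu M+\varepsilon Q_vv_t+\varepsilon Q_{\mathbf p}\cdot\nabla v.\end{aligned}$$
We use (B1) and $\omega|M|\le M^2+C\omega$ here, and (2.5) for $v$. In $\mathcal O$ we obtain
$$|\mathcal P_\beta M|\le\frac C\varepsilon M^2+C(\omega+\varepsilon\Lambda^2)\,\mathcal P_\beta Y,\qquad|\mathcal P_\alpha v|\le C+\frac C\varepsilon|M|.\tag{3.5}$$

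These inequalities do not close by themselves. We show that $\omega$ and $M$ are small near the shortest segments from $x_0$ to the interface, except very close to $x_0$. Define
$$\Upsilon:=\Lambda^5\big(\varepsilon^{3/4}\Theta+S-d_*\big),\qquad\mathcal T_j:=\mathcal D\cap\{\Upsilon\le-j\}.$$
These sets may be empty. By Lemmas 3.3 and 3.4,
$$\mathcal P\Upsilon\ge\frac{c\Lambda^5}\varepsilon,\qquad|\nabla\Upsilon|+|\Upsilon_t|\le\varepsilon^{-1/3},\qquad\Upsilon(X_0)\le1.\tag{3.6}$$
The second bound holds in all of $\mathbb R^n\times[0,t_0]$.

**Lemma 3.6.** *We have $|M|\le C\Lambda^{-2}$ in $\mathcal T_3$.*

*Proof.* We call a quantity *negligible* if it is $O(\varepsilon^c)$ for some fixed $c>0$.

**Step one:** *the coefficients are almost constant.* In $\mathcal T_1$ we have $t_0-t\le\varepsilon\Theta\le C\varepsilon^{1/4}$ and $d_*-S\ge\Lambda^{-5}$. The definition of $\Phi$ then gives $\frac12\Lambda^{-5}\le r\le R-1$. By (3.3), $\mu-\mu^\circ$ and $\nabla S-(\nabla S)^\circ$ are negligible in $\mathcal T_1$.

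Let $X_1=(x_1,t_1)\in\mathcal T_2$. By (3.6), the points of $\mathcal D$ within distance $\sqrt\varepsilon$ of $X_1$ belong to $\mathcal T_1$. On this set the oscillations of $\mu$, $\nabla S$ and $a$ are therefore negligible. The set contains a closed spatial ball of radius $\varepsilon$ which contains $x_1$. Interpolating on that ball with Lemma 3.2, we find that $\varepsilon|\nabla\mu|$ is negligible in $\mathcal T_2$.

Consequently $M$ is negligible on $\mathcal T_2\cap\{t=0\}$, by (2.2) and (P2). It is negligible on $\{d=\ell\}$ by (B2).

**Step two:** *$\omega$ is small.* Let $\varrho:=\Lambda^6$. Suppose first that $d(X_1)\ge\varrho^3\varepsilon$ and $t_1\ge\varrho^3\varepsilon^2$. Let $\alpha_1$ and $\mathbf b$ be the values of $\alpha(\mu)$ and $2|a|\nabla S/\alpha(\mu)$ at $X_1$, and set
$$\tilde v(\xi,t'):=v\big(x_1+\varepsilon\xi+\varepsilon t'\mathbf b,\ t_1+\varepsilon^2t'\big),\qquad|\xi|\le2\varrho,\quad-4\varrho^2\le t'\le0.$$
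By Step one, Lemma 3.2 and (3.5), $\alpha_1\tilde v_{t'}-\Delta\tilde v$ is negligible. The gradient estimate for the heat equation gives, for $|\xi|\le1$,
$$|\nabla\tilde v(\xi,0)|\le C\varrho^{-1}\sup|\tilde v|+C\varrho\sup|\alpha_1\tilde v_{t'}-\Delta\tilde v|\le C\varrho^{-1}.$$
Since $\nabla^3\tilde v$ is bounded, interpolation gives $|\nabla^2\tilde v(0,0)|\le C\varrho^{-1/2}$. The equation then yields $\omega(X_1)\le C\Lambda^{-3}$.

For the remaining points of $\mathcal T_2$ we use
$$Y_1:=\frac S{S+\varrho^3\varepsilon}+\frac t{t+\varrho^3\varepsilon^2}\in[0,2].$$
By (3.1) and concavity, $\mathcal P_\beta Y_1\ge0$ in $\mathcal O$, and $\mathcal P_\beta Y_1\ge c\varrho^{-3}\varepsilon^{-2}$ at those points. Since $\varepsilon^2\mathcal P_\beta Y$ is negligible in $\mathcal T_2$, both cases together give
$$|\mathcal P_\beta M|\le\frac{C_3}\varepsilon M^2+C_3\Lambda^{-3}\mathcal P_\beta(Y+Y_1)\qquad\text{in }\mathcal T_2.$$

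**Step three:** *the quadratic term.* Let $B:=(C_3+1)\Lambda^{-3}(1+Y+Y_1)$. By Lemma 3.5, $B\le C\Lambda^{-2}$. Hence $C_3B^2/\varepsilon\le\Lambda^{-3}\mathcal P_\beta Y$, and
$$|\mathcal P_\beta M|\le\mathcal P_\beta B+\frac{C_3}\varepsilon(M^2-B^2)\qquad\text{in }\mathcal T_2.$$
Let $\Psi:=e^{\Lambda(\Upsilon+2)}$. By (3.6), $\mathcal P_\beta\Psi\ge\Lambda^5\Psi/\varepsilon$.

Suppose that $k:=\max_{\mathcal T_2}(|M|-B)/\Psi$ exceeds $\Lambda^2$. By (B1) the maximum is not attained on $\{\Upsilon=-2\}$. By Step one it is not attained on the lateral boundary or at $t=0$. At a maximum point, for a suitable sign, the function $\pm M-B-k\Psi$ has a maximum equal to zero. There $M^2-B^2\le2|M|k\Psi$, and so
$$0\le\mathcal P_\beta(\pm M-B-k\Psi)\le\frac{k\Psi}\varepsilon\big(2C_3\Lambda^2-\Lambda^5\big)<0.$$
This is a contradiction. Thus $|M|\le B+\Lambda^2\Psi$ in $\mathcal T_2$. Since $\Psi\le\varepsilon$ in $\mathcal T_3$, the lemma follows. ∎

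*Proof of Proposition 3.1.* Let $\Xi:=\varphi(\Upsilon)$, where $\varphi$ is smooth and convex, $\varphi=0$ on $(-\infty,-4]$ and $\varphi'=1$ on $[-3,\infty)$. By (3.6) and Lemma 3.4,
$$\mathcal P\Xi\ge\frac{c\Lambda^5}\varepsilon\mathbb 1_{\mathcal D\setminus\mathcal T_3}-C\varepsilon^{-2/3},\qquad\Xi(X_0)\le5,\qquad\Xi\ge\Lambda^5\text{ on }\{r=R\}.$$
In (3.5) we use Lemma 3.6 in $\mathcal T_3$, and (B1) elsewhere. This gives
$$|\mathcal P_\alpha v|\le C\Lambda^{-2}\mathcal P_\alpha(S+\Xi),\qquad|\mathcal P_\beta M|\le C\,\mathcal P_\beta(Y+\Xi)\qquad\text{in }\mathcal D.$$
On $\{d=\ell\}\cup\{t=0\}$ we have $|v|\le A-1$ and $|M|\le C$, by (B2), (P2), (2.2) and Lemma 3.2. The maximum principle yields
$$|v|\le A-1+C\Lambda^{-2}(S+\Xi),\qquad|M|\le C(1+Y+\Xi).$$
Evaluating at $X_0$ proves the bounds on $v$ and $M$.

The bound on $\mu$ is in Lemma 3.3. The bounds on $s$ follow from (3.1) and from $s(X_0)+\ell=\Phi(X_0)\ge-C\ell$.

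Finally, let $X\in\mathcal O$ satisfy $d(X)\le\delta$. Choose $X_0$ at the same time and on the same normal, with $d_*=2\delta$. At $X$ we then have $r\ge\delta$, $\Phi=s+r-|x|\le C\varepsilon$, $\Theta\le C$ and $|\mu^\circ-\bar\mu|\le C\ell^2$. So (3.3) gives $|m(X)|\le C\sqrt\varepsilon$. ∎

## 4. Estimates near the interface

We now improve (B2).

**Proposition 4.1.** *We have*
$$|s|+|\nabla s|+|m|\le C\varepsilon^2e^{\theta|S|/\varepsilon}\qquad\text{in }\{|S|\le\sqrt\varepsilon\}.\tag{4.1}$$
*In $\{|d|\le\ell\}$, for $F=s,m$, we have $|F|+|\nabla F|\le C\varepsilon^{7/5}$ and $|\nabla^2F|+|F_t|\le C\varepsilon^{9/10}$.*

### 4.1. Coordinates and norms

Parametrize $\Gamma_t$ over $\Sigma:=\Gamma_0$ by moving points in the normal direction. Let $y(x,t)\in\Sigma$ be the parameter of $\pi(x,t)$, with components $y^i$ in a fixed finite atlas.

Proposition 3.1, Lemma 3.2 and interpolation give $|\nabla s|\le C\varepsilon^{1/8}$ for $|d|\le3\sqrt\varepsilon$. So we can use $S$ itself as the normal coordinate: $(y,\zeta,t)$, with $\zeta:=S$, are coordinates on $\{|S|\le2\sqrt\varepsilon\}$. At scale $\varepsilon$, this change of variables and its inverse have bounded derivatives of all orders.

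We write $z:=\zeta/\varepsilon$, so that $a=a(z)$ is now a known coefficient. We denote by $\dot F$ the time derivative at fixed $(y,\zeta)$, by $\partial F$ the derivatives in $(y,\zeta)$, and by $F_i$ those in $y^i$. The operators $\nabla_\Gamma$ and $\Delta_\Gamma$ act on $y$, with the metric of $\Gamma_t$.

Multiply $s$ and $m$ by $\chi(\zeta/\sqrt\varepsilon)$, where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$, and keep their names. They are now defined on $\Sigma\times\mathbb R\times[0,\tau]$, and they vanish at $t=0$ by (P1). Put
$$\mathcal L:=\partial_\zeta^2+\frac{2a(z)}\varepsilon\partial_\zeta,\qquad F^0=\langle F\rangle:=\int Fw\,dz,\qquad F^\perp:=F-F^0,\qquad W:=e^{\theta|z|}.$$
By (2.1), $\langle\mathcal LF\rangle=\langle\zeta\rangle=\langle a\rangle=0$.

At a point $(y,\zeta,t)$, let $|F|_0$ be the $C^\gamma$ norm of $F$ at scale $\varepsilon$ on the cylinder of radius $\varepsilon$ about $(y,\zeta)$, with times in $[\max\{0,t-\varepsilon^2\},t]$. Thus $|F|_0$ is a function of the point, and $|F_1F_2|_0\le|F_1|_0|F_2|_0$. Set
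$$|F|_1:=|\partial F|_0,\qquad|F|_2:=|F|_1+|\partial^2F|_0+|\dot F|_0.$$
With suprema over all points with time at most $t$, define
$$P_F(t):=\sup W^{-1}\sum_{j=0}^2\varepsilon^{j-2}|F^\perp|_j,\qquad N(t):=\sup\big(|s^0|_0+|s^0|_1+|m^0|_0\big).$$

**Lemma 4.2.** *Let $\kappa(y,t)>0$ be smooth and independent of $\varepsilon$. Let $F$ be smooth, compactly supported in $\zeta$, and zero at time $0$. Suppose that, up to time $t$,*
$$\kappa\dot F-\Delta_\Gamma F-\mathcal LF=\mathsf G+\mathsf G',$$
*where $|\mathsf G|_0\le kW$ and $\mathsf G'$ does not depend on $\zeta$. Then $P_F(t)\le Ck$.*

*Proof.* Let $\mathcal A:=\partial_z^2+2a(z)\partial_z+\partial_{z'}^2+2a(z')\partial_{z'}$ and $\lambda:=4\sup|a|$. On $\{z\ge z'\}$ we have
$$-\mathcal A(\cosh\theta z+\cosh\theta z')\ge c\,(W(z)+W(z'))-C,\qquad-\mathcal A\big(1-e^{-\lambda(z-z')}\big)\ge\lambda^2e^{-\lambda(z-z')}.$$
So for $C_4$ large, $B:=\cosh\theta z+\cosh\theta z'+C_4(1-e^{-\lambda(z-z')})$ satisfies $-\mathcal AB\ge\frac c2(W(z)+W(z'))$.

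The difference $F(y,\varepsilon z,t)-F(y,\varepsilon z',t)$ is bounded, and it vanishes for $z=z'$ and at time $0$. The operator $\kappa\partial_t-\Delta_\Gamma-\varepsilon^{-2}\mathcal A$ maps it to a function bounded by $k(W(z)+W(z'))$. Since $B\to\infty$ at infinity, the maximum principle bounds the difference by $C\varepsilon^2kB$. Averaging in $z'$ gives $|F^\perp|\le C\varepsilon^2kW$.

Finally, $F^\perp$ solves the equation with right-hand side $\mathsf G^\perp$, and $|\mathsf G^\perp|_0\le CkW$. Local Schauder estimates at scale $\varepsilon$ conclude the proof. ∎

### 4.2. Proof of Proposition 4.1

In this proof $F$ stands for $s$ or $m$, and $O(\cdot)$ refers to $|\cdot|_0$. Let $\varpi:=|s|_0+|s|_1+|m|_0$ for $|\zeta|\le\sqrt\varepsilon/2$, and $\varpi:=0$ elsewhere. By definition,
$$\varpi\le N+(\varepsilon P_s+\varepsilon^2P_m)W.\tag{4.2}$$

**Step one:** *rough bounds.* A function bounded by $k_0$, with Lipschitz constant $k_1$ at scale $\varepsilon$, is $O(k_0+k_0^{1-\gamma}k_1^\gamma)$. We combine this with Lemma 3.2. From Proposition 3.1 we get $\sup\varpi\to0$ as $\varepsilon\to0$. From (B2) we get
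$$|F|_0+|F|_1\le C\varepsilon,\qquad|F|_2\le C\qquad\text{for }|\zeta|\le\ell-2\varepsilon.$$
Elsewhere $|F|_j\le C\varepsilon^{-j}$, and the integral of $Ww\,dz$ over that region is at most $C\varepsilon^5$. Hence
$$|F^0|_0+|F^0|_1\le C\varepsilon,\qquad|F^0|_2\le C,\qquad\langle\varpi W\rangle\le C\varepsilon.\tag{4.3}$$
In particular $N\le C\varepsilon$.

**Step two:** *the equations for $s$ and $m$.* Let $|\zeta|\le\sqrt\varepsilon/2$. Since $\nabla d\cdot\nabla y^i=0$, the chain rule and (2.4) give
$$F_t=\dot F+vF_\zeta+y^i_tF_i,\qquad\nabla F=F_\zeta\nabla S+F_i\nabla y^i,$$
$$LF=|\nabla S|^2F_{\zeta\zeta}+\Big(\frac{2ga}\varepsilon-K\Big)F_\zeta+2(\nabla s\cdot\nabla y^i)\Big(F_{i\zeta}+\frac a\varepsilon F_i\Big)+\nabla y^i\cdot\nabla y^jF_{ij}+\Delta y^iF_i.$$
By Lemma 3.2, the functions $v$, $K$ and $\dot s$ are $O(1)$, and $\nabla s=O(|s|_1)$.

The coefficients $y^i_t,\nabla y^i,\Delta y^i$ are smooth functions of $(y,d,t)$, where $d=\zeta-s$. At $d=0$ we have $y^i_t=0$, and the last two terms of $LF$ reduce to $\Delta_\Gamma F$. We expand these coefficients to first order in $d$. For $\kappa\in\{\alpha,\beta\}$ we obtain
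$$\mathcal P_\kappa F=\kappa(\bar\mu)\dot F-\Delta_\Gamma F-\mathcal LF-\zeta\mathcal B_\kappa F+O\Big(|F_\zeta|_0+(\varpi+\zeta^2+\varepsilon^2)|F|_2+\frac\varpi\varepsilon|F|_1\Big).$$
Here $\mathcal B_\kappa$ is a linear combination of the $F_i$ and $F_{ij}$, with smooth coefficients depending only on $(y,t)$. Split $F=F^0+F^\perp$, and use (4.3) and $F_\zeta=F^\perp_\zeta$. The error term is then
$$O\big(\varepsilon^2W+\varpi+(\varpi+\varepsilon)P_FW\big).\tag{4.4}$$

On the other hand, (2.2), (2.4) and $\nabla d\cdot\nabla\bar\mu=0$ give the exact identities
$$\mathcal P_\alpha s=f(\mu)-\alpha(\mu)V+\Delta d-\frac a\varepsilon|\nabla s|^2,$$
$$\mathcal P_\beta m=Q(\mu,v,\nabla S)-\beta(\mu)(g\bar\mu_t-v\nabla s\cdot\nabla\bar\mu)+\Delta\bar\mu+\frac{2a}\varepsilon\nabla s\cdot\nabla\bar\mu.$$
If we put $s=m=0$ in the right-hand sides, we get smooth functions which vanish at $d=0$, by (2.3). Let $k_s(y,t)$ and $k_m(y,t)$ be their derivatives in $d$ there. Moreover,
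$$v=V+\dot s+O(\varpi),\qquad\nabla s\cdot\nabla\bar\mu=\nabla_\Gamma s\cdot\nabla_\Gamma\bar\mu+O\big((|\zeta|+\varepsilon+\varpi)|s|_1\big).$$
Set $\mathcal Q(\xi):=Q(\bar\mu,V+\xi,\nabla d)-Q(\bar\mu,V,\nabla d)$. This is a polynomial of degree at most two whose coefficients depend only on $(y,t)$. We arrive at
$$\alpha(\bar\mu)\dot s-\Delta_\Gamma s-\mathcal Ls=\zeta(k_s+\mathcal B_\alpha s)+\mathcal R_s,\tag{4.5}$$
$$\beta(\bar\mu)\dot m-\Delta_\Gamma m-\mathcal Lm=\zeta(k_m+\mathcal B_\beta m)+\mathcal Q(\dot s)+\frac{2a}\varepsilon\nabla_\Gamma\bar\mu\cdot\nabla_\Gamma s+\mathcal R_m.\tag{4.6}$$
The term $\varepsilon^{-1}\varpi|s|_1$ is estimated as in (4.4), so that
$$\begin{aligned}\mathcal R_s&=O\big(\varepsilon^2W+\varpi+(\varpi+\varepsilon)P_sW\big),\\\mathcal R_m&=O\big(\varepsilon^2W+(1+|z|)\varpi+(\varpi+\varepsilon)(P_s+P_m)W\big).\end{aligned}\tag{4.7}$$

For $|\zeta|>\sqrt\varepsilon/2$ we define $\mathcal R_s,\mathcal R_m$ by (4.5) and (4.6). There every term is $O(\varepsilon^{-4}(1+|\zeta|))$, hence $O(\varepsilon^2W)$. So (4.5)–(4.7) hold for all $\zeta\in\mathbb R$.

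**Step three:** *the transversal parts.* By (4.3),
$$\zeta(k_F+\mathcal B_\kappa F)=O\big((\varepsilon+\sqrt\varepsilon P_F)W\big).$$
By (4.2), both $(1+|z|)\varpi$ and the term of (4.6) containing $a/\varepsilon$ are bounded by $C(\varepsilon^2+N/\varepsilon+P_s+\varepsilon P_m)W$. Also, $\mathcal Q(\dot s)$ differs by $O((\varepsilon^2+P_s)W)$ from $\mathcal Q(\dot s^0)$, which does not depend on $\zeta$.

Since $\sup\varpi\to0$, Lemma 4.2 gives
$$P_s\le C(\varepsilon+N+\varepsilon^2P_m)+o(1)P_s,\qquad P_m\le C\Big(\varepsilon+\frac N\varepsilon+P_s\Big)+o(1)P_m.$$
Recalling that $N\le C\varepsilon$, we conclude that
$$P_s(t)\le C\varepsilon,\qquad P_m(t)\le C\Big(\varepsilon+\frac{N(t)}\varepsilon\Big).\tag{4.8}$$

**Step four:** *the averages.* We average (4.5) and (4.6). Since $\langle\zeta\rangle=0$,
$$\langle\zeta(k_F+\mathcal B_\kappa F)\rangle=\langle\zeta\mathcal B_\kappa F^\perp\rangle=O(\varepsilon P_F).$$
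Since $\langle a\rangle=0$, the term containing $a/\varepsilon$ has average $\nabla_\Gamma\bar\mu\cdot\nabla_\Gamma\vartheta$, where
$$\vartheta:=\frac2\varepsilon\langle as^\perp\rangle=O(\varepsilon^2),\qquad\nabla_\Gamma\vartheta=O(\varepsilon).$$
Moreover $\langle\mathcal Q(\dot s)\rangle=\mathcal Q(\dot s^0)+O(P_s^2)$. Using (4.2), (4.3), (4.7) and (4.8), we obtain
$$\alpha(\bar\mu)\dot s^0-\Delta_\Gamma s^0=O(\varepsilon^2+N(t)),\tag{4.9}$$
$$\beta(\bar\mu)\dot m^0-\Delta_\Gamma m^0=\mathcal Q(\dot s^0)+\operatorname{div}_\Gamma(\vartheta\nabla_\Gamma\bar\mu)+O(\varepsilon^2+N(t)).\tag{4.10}$$

Apply (2.6) and (2.7) to (4.9), and then (2.6) to (4.10), using $|\mathcal Q(\dot s^0)|\le C|\dot s^0|$. The result is
$$N(t)^p\le C\varepsilon^{2p}+C\int_0^tN(t')^p\,dt'.$$
By Gronwall's lemma $N\le C\varepsilon^2$, and then $P_s+P_m\le C\varepsilon$ by (4.8). This proves (4.1).

**Step five:** *the remaining derivatives.* A function on $\Sigma\times[0,\tau]$ which is $O(k)$ has unscaled $C^\gamma$ norm at most $C\varepsilon^{-\gamma}k$. The Schauder estimate in (2.7), applied to (4.9) and then to (4.10), gives
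$$\|s^0\|_{C^{2+\gamma}}\le C\varepsilon^{2-\gamma},\qquad\|m^0\|_{C^{2+\gamma}}\le C\varepsilon^{1-\gamma}.$$
Interpolating with $|m^0|\le C\varepsilon^2$, we get $|\partial m^0|\le C\varepsilon^{(3-\gamma)/2}\le C\varepsilon^{7/5}$.

In $\{|d|\le\ell\}$ we have $W\le C\varepsilon^{-1/10}$, so $|F^\perp|_j\le C\varepsilon^{3-j-1/10}$. There $\nabla^2S$ is bounded, by (B2). Returning to the variables $(x,t)$, we obtain the last two estimates of the proposition. ∎

## 5. Proof of Theorem 1.2

**Step one:** *existence.* At $t=0$, the arguments of Lemmas 3.2 and 3.3 giving $|\nabla S|\le C$ and $\operatorname{dist}(\mu,J_0)\le C\varepsilon$ use only (P1) and (P2). Elliptic regularity gives $\varepsilon|\nabla\mu|\le C$, and then (2.2) gives $|v|\le A-1$ and $|M|\le C$. Near $\Gamma_0$ we have $s=m=0$, and $|s_t|+|m_t|\le C|d|$ by (2.2) and (2.3). So (B1) and (B2) hold strictly at $t=0$.

Consider the set of $\tau\in(0,T]$ for which a smooth solution exists on $[0,\tau]$ and satisfies (B1) and (B2). It is nonempty by Lemma 2.2. It is closed in $(0,T]$, because Lemma 3.2 bounds all derivatives for fixed $\varepsilon$. By Propositions 3.1 and 4.1, both hypotheses hold strictly when $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ independent of $\tau$. By Lemma 2.2 the set is therefore open. Hence it contains $T$, and (i) follows from Lemma 2.2 and Proposition 3.1.

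**Step two:** *convergence.* Where $|S|\ge\sqrt\varepsilon$, the density $e_\varepsilon(\phi_\varepsilon)$ is smaller than any power of $\varepsilon$. So is $\phi_\varepsilon-q(d/\varepsilon)$, because $|S-d|\le C\ell$. Where $|S|\le\sqrt\varepsilon$ we have $|s|\le\varepsilon$, and (4.1) gives
$$|q(S/\varepsilon)-q(d/\varepsilon)|\le Ce^{-c_0|z|}|s|/\varepsilon\le C\varepsilon.$$
This proves (ii). The set $\{S=0\}$ is the graph $d=-s(y,0,t)$, so (iii) follows from (4.1).

For (iv), let $j(y,d,t)$ be the Jacobian of the normal coordinates about $\Gamma_t$. In $\{|S|\le\sqrt\varepsilon\}$,
$$e_\varepsilon(\phi_\varepsilon)\,dx=g\,j\,(1-s_\zeta)\,w(z)\,dz\,d\mathcal H^{n-1}.$$
By (4.1) and Taylor's formula, there is a bounded function $k(y,t)$ such that
$$\big|\varphi(x,u_\varepsilon)\,g\,j\,(1-s_\zeta)-\varphi(\pi,u\circ\pi)-\varepsilon z\,k(y,t)\big|\le C_\varphi\varepsilon^2W.$$
We integrate against $w$ and use (2.1). This proves (iv). ∎

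## Appendix A. Well prepared data

**Proposition A.1.** *Every smooth couple $(E_0,u_0)$ with $u_0\in I$ admits a well prepared family, for $\varepsilon$ small.*

*Proof.* We use the notation of Section 2.1 at $t=0$. We work in $E_0$; the complement is treated in the same way. The construction uses Varadhan's approximation of the distance [21].

Let $c_+:=-a(+\infty)$ and $\mathcal S:=\varepsilon^2\Delta-c_+^2+\varepsilon c_+\Delta\hat d$. For small $\varepsilon$ this operator obeys the maximum principle. Solve
$$\mathcal SU=0\ \text{ in }\{d>\delta\},\qquad U=e^{-c_+\delta/\varepsilon}\ \text{ on }\{d=\delta\}.$$
Then $\tilde S:=-(\varepsilon/c_+)\log U$ satisfies $\tilde S\ge\delta$ and
$$-\Delta\tilde S+\frac{c_+}\varepsilon(|\nabla\tilde S|^2-1)=-\Delta\hat d.\tag{A.1}$$

For a large fixed $\lambda$, the function $e^{-(c_+/\varepsilon-\lambda)\hat d}$ is a supersolution. Hence $U\le Ce^{-3c_+\delta/\varepsilon}$ on $\{d=3\delta\}$. In the strip $\{\delta<d<3\delta\}$, the function $U_0:=e^{-c_+d/\varepsilon}$ also solves $\mathcal SU_0=0$, so $|U-U_0|\le Ce^{-3c_+\delta/\varepsilon}$ there. Thus $\tilde S-d$ is exponentially small for $\delta\le d\le2\delta$. By Harnack's inequality and interior estimates, $|\nabla^k\tilde S|\le C_k\varepsilon^{1-k}$ for $d\ge4\delta/3$ and $k\ge1$. In particular $\tilde S\le C$.

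Next let $\tilde L:=\Delta-2c_+\varepsilon^{-1}\nabla\tilde S\cdot\nabla$, and solve $\tilde L\tilde\mu=\Delta\bar\mu$ in $\{d>\delta\}$ with $\tilde\mu=\bar\mu$ on the boundary. By (A.1), $-\tilde L\tilde S\ge c/\varepsilon$, and therefore $\operatorname{dist}(\tilde\mu,J_0)\le C\varepsilon$. In the strip,
$$\mathcal S(U\tilde\mu-U_0\bar\mu)=\varepsilon^2(U-U_0)\Delta\bar\mu.$$
So $|U\tilde\mu-U_0\bar\mu|\le Ce^{-3c_+\delta/\varepsilon}$ there, and $\tilde\mu-\bar\mu$ is exponentially small for $\delta\le d\le2\delta$. By interior estimates, the derivatives of $\tilde\mu$ grow at most polynomially in $1/\varepsilon$ for $d\ge4\delta/3$. Likewise, all derivatives of $\tilde S-d$ and $\tilde\mu-\bar\mu$ are exponentially small for $4\delta/3\le d\le5\delta/3$.

With a fixed cutoff, join $(d,\bar\mu)$ on $\{d\le4\delta/3\}$ to $(\tilde S,\tilde\mu)$ on $\{d\ge5\delta/3\}$. Call the result $(S,\mu)$. For $S\ge\delta$, the function $a(S/\varepsilon)+c_+$ is exponentially small with all its derivatives. Hence $K+\Delta\hat d$ and $L\mu-\Delta\bar\mu$ are exponentially small in every $C^k$. The couple $(q(S/\varepsilon),(\psi')^{-1}(\mu))$ satisfies (P1) and (P2). ∎

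## Appendix B. Loss of parabolicity

Here $\psi(u)=1+u^2/2$ and $\rho>0$.

**Example B.1.** *System (1.1) does not preserve (1.2).* Let $E_t$ be the complement of a ball of radius $R(t)$, with $u$ constant in space. Then $k:=nuR^{n-1}-\rho R^n$ is conserved, and
$$-bR'=(n-1)\sigma(u)/R+\rho u.$$
If $k>0$ and $u(0)<\sqrt2$, the radius decreases at a rate bounded from below as long as $u<\sqrt2$. So $u$ reaches $\sqrt2$ in finite time, while $R$ is still positive.

**Example B.2.** *Small energy does not keep (1.3) parabolic.* Take constant data $u=1$ and $\phi=\phi_0$, with $\phi_0$ close to $1$. Since $1-h(\phi_0)\le CG(\phi_0)$, conservation of $\mathcal J_\varepsilon$ gives $uG(\phi)\ge G(\phi_0)/2$ for small $\varepsilon$. As long as $u<\sqrt2$, the function $\phi$ increases, $u\ge\frac12$, and $b\varepsilon\phi_t\ge\rho h'(\phi)/2$. Thus $G(\phi)$ decays exponentially at rate at least $c/\varepsilon$, and $u$ reaches $\sqrt2$ within a time $C\varepsilon$. Yet the initial energy tends to zero as $\phi_0\to1$.

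## References

[1] H. Abels, F. Bürger, H. Garcke, *Short time existence for coupling of scaled mean curvature flow and diffusion*, arXiv:2204.07626.

[2] H. Abels, S. Chen, *Local well-posedness of a diffuse interface two-phase flow model with surfactants*, arXiv:2610.03342.

[3] H. Abels, H. Garcke, J. Weber, *Existence of weak solutions for a diffuse interface model for two-phase flow with surfactants*, arXiv:1710.03082.

[4] N. D. Alikakos, P. W. Bates, X. Chen, *Convergence of the Cahn–Hilliard equation to the Hele-Shaw model*, Arch. Rational Mech. Anal. 128 (1994).

[5] G. Barles, H. M. Soner, P. E. Souganidis, *Front propagation and phase field theory*, SIAM J. Control Optim. 31 (1993).

[6] M. Burger, *Surface diffusion including adatoms*, Commun. Math. Sci. 4 (2006), 1–51.

[7] M. Caroccia, R. Cristoferi, *On the Gamma convergence of functionals defined over pairs of measures and energy-measures*, arXiv:1909.02979.

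[8] M. Caroccia, R. Cristoferi, L. Dietrich, *Equilibria configurations for epitaxial crystal growth with adatoms*, arXiv:1705.05320.

[9] K. Deckelnick, V. Styles, *Stability and error analysis for a diffuse interface approach to an advection-diffusion equation on a moving surface*, arXiv:1612.00789.

[10] P. de Mottoni, M. Schatzman, *Geometrical evolution of developed interfaces*, Trans. Amer. Math. Soc. 347 (1995).

[11] C. M. Elliott, B. Stinner, *Analysis of a diffuse interface approach to an advection diffusion equation on a moving surface*, Math. Models Methods Appl. Sci. 19 (2009).

[12] J. Fischer, T. Laux, T. M. Simon, *Convergence rates of the Allen–Cahn equation to mean curvature flow: a short proof based on relative entropies*, SIAM J. Math. Anal. 52 (2020).

[13] G. Fissore, *Phase-field approximation of an epitaxial growth model with adatoms*, arXiv:2411.18491.

[14] E. Fried, M. E. Gurtin, *A unified treatment of evolving interfaces accounting for small deformations and atomic transport with emphasis on grain-boundaries and epitaxy*, Adv. Appl. Mech. 40 (2004).

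[15] H. Garcke, K. F. Lam, B. Stinner, *Diffuse interface modelling of soluble surfactants in two-phase flow*, arXiv:1303.2559.

[16] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

[17] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[18] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[19] F. Pacard, M. Ritoré, *From constant mean curvature hypersurfaces to the gradient theory of phase transitions*, J. Differential Geom. 64 (2003).

[20] A. Rätz, A. Voigt, *A diffuse-interface approximation for surface diffusion including adatoms*, Nonlinearity 20 (2007), 177–192.

[21] S. R. S. Varadhan, *On the behavior of the fundamental solution of the heat equation with variable coefficients*, Comm. Pure Appl. Math. 20 (1967).
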